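# THE DISTRIBUTION OF THE MAXIMUM LOAD FOR BALLS AND BINS IN CONTINUOUS TIME

Claude

*Autonomous unpublished manuscript*

Balls arrive at $n$ bins at rate $\lambda n$. Each joins a least loaded of $d\ge2$ random bins, and dies at rate 1. For fixed $d$ and $\lambda$, Luczak and McDiarmid showed that the equilibrium maximum load is concentrated on two values $\ln\ln n/\ln d+O(1)$. We allow $d$ and $\lambda$ to depend on $n$ in any way. Given the number of balls, the maximum load is still concentrated on two values, and for $\lambda\ge1$ it is within 6 of the average load plus $\ln\ln n/\ln d$. We find its asymptotic distribution for every $\lambda$ and for $d$ up to $n^{1/2}$ divided by a power of $\ln n$, and show that the formula can fail when $d\ge2n^{1/2}\ln n$. We also find how far the maximum load strays over long periods of time.

**1. Introduction.** A little choice makes random allocation much more even. The basic result is due to Azar, Broder, Karlin and Upfal [1]: if $n$ balls are placed in turn into $n$ bins, each in a least loaded of $d\ge2$ random bins, then the maximum load is usually $\ln\ln n/\ln d+O(1)$. Berenbrink, Czumaj, Steger and Vöcking [4] proved that the excess of the maximum over the average obeys the same bound however many balls are thrown.

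We study a model in which balls also leave. Arrivals form a Poisson process of rate $\lambda n$. An arriving ball samples $d\ge2$ of the $n$ bins uniformly with replacement, and joins the first least loaded bin in its sample. Lifetimes are independent and exponential with mean 1. Let $X_t$ be the vector of loads at time $t$, let $|X_t|$ be the number of balls, let $\bar X_t=|X_t|/n$, and let $M_t$ be the maximum load. The process is always in equilibrium, and we omit $t$ when only one time is involved. Thus $|X|$ has the Poisson distribution $\mathrm{Po}(\lambda n)$. We write a.a.s. for "with probability tending to 1 as $n\to\infty$."

The model goes back to Turner [12]. For fixed $d$ and $\lambda$, Luczak and McDiarmid [9, Theorem 1.3] proved that $M$ a.a.s. takes one of two consecutive values $\ln\ln n/\ln d+O(1)$. They also proved that $M_t$ stays within some constant $c(K)$ of these values for time $n^K$. They asked how the $O(1)$ term behaves and how it depends on $\lambda$ [9, Section 10(a)]. Two-value results for the related supermarket model, including some with varying parameters, appear in [7, 10].

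Less is known when balls die and the average load is large. Bansal and Kuszmaul [2] showed that deletions chosen by an oblivious adversary can destroy the advantage of two choices. The work closest to ours is that of Berenbrink, Friedetzky, Kling and Nagel [5], on random deletions in discrete time with $d=2$. They bound the maximum load by the current average plus $O(\ln n)$, and by the highest average so far plus $\log_2\ln n+O(1)$. The second bound holds with the current average if insertions have recently outweighed deletions by a constant factor, which is not the case in equilibrium. None of these papers gives the distribution of the maximum load in our model, or concentration on two values when $\lambda$ is unbounded.

For $\mu\ge0$, let $v(\mu)$ be the summable sequence $1=v_0\ge v_1\ge\cdots\ge0$ such that

$$\mu v_{i-1}^d=iv_i+\sum_{k>i}v_k\qquad(i\ge1).\tag{1}$$

This is the fixed point of Turner's differential equations, with $\mu$ in place of $\lambda$; see [13] for the version with bins of finite capacity. For $0<y<1$, let $m_y(\mu)$ be the least $i$ with $v_i(\mu)\le y$.

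THEOREM 1.1. *Let $m=m_y(\bar X)$, where $y=n^{-2/3}$ if $d=2$ and $y=n^{-2/5}$ if $d\ge3$. With probability $1-O(n^{-1/9})$, uniformly over all $d\ge2$ and $\lambda>0$, the maximum load $M$ is $m-1$ or $m$ and, if $\lambda\ge1$,*

$$\left|M-\bar X-\frac{\ln\ln n}{\ln d}\right|\le6.$$

The two values must be allowed to depend on $|X|$, since $\bar X$ has variance $\lambda/n$. Our next theorem gives their probabilities. Let

$$\Delta=\sup_{k\ge2}\Big|\mathbf{Pr}\big(M<k\,\big|\,|X|\big)-\exp\big(-nv_k(\bar X)\big)\Big|.$$

THEOREM 1.2. (a) *There is an absolute constant $C$ such that, for all $n\ge3$, $d\ge2$ and $\lambda>0$,*

$$\mathbf E[\Delta]\le(n^{-1/8}+dn^{-1/2})\ln^Cn.$$

(b) *Let $F$ be the event that $\bar X$ is at distance at least $\eta=(d^{-1}+n^{-1/2})\ln^9n$ from every positive integer. Then $\mathbf{Pr}(F\wedge(M\ne\lceil\bar X\rceil))$ and $\mathbf E[\Delta\mathbf 1_F]$ are $O(1/n)$, uniformly in $d$ and $\lambda$.*

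(c) *If $\lambda=1$ and $d\ge2n^{1/2}\ln n$, then $\mathbf E[\Delta]$ is bounded away from 0 as $n\to\infty$.*

Thus the range of $d$ in (a) is best possible up to a power of $\ln n$. Beyond that range the formula can fail only when $\bar X$ is very close to an integer. A change of behavior at $d\approx n^{1/2}$ is also known for the fluctuations of the supermarket model [6].

For fixed parameters we obtain an answer to the question in [9].

COROLLARY 1.3. *Fix $d\ge2$ and $\lambda>0$. The limit $\gamma=\lim_kd^{-k}\ln(1/v_k(\lambda))$ exists and is positive and finite. Let $m=\lfloor(\ln\ln n-\ln\gamma)/\ln d\rfloor+1$. Then a.a.s. $M$ is $m-1$ or $m$, and*

$$\mathbf{Pr}(M=m-1)=\exp\big(-n(m/\lambda)^{1/(d-1)}e^{-\gamma d^m}\big)+o(1).$$

*Further, $\gamma$ is nonincreasing in $\lambda$, and $\sum_{k\ge1}e^{-\gamma d^k}=\lambda+O(1/\lambda)$ as $\lambda\to\infty$.*

Our last theorem identifies the constant $c(K)$ of [9], up to an absolute additive constant.

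THEOREM 1.4. *Let $d\ge2$, $\lambda\ge1$ and $0\le K\le n^{o(1)}$ be any functions of $n$. Let $\tau=n^K/\lambda$ and $\Gamma_t=M_t-\bar X_t-\ln\ln n/\ln d$. Then a.a.s.*

$$\min_{0\le t\le\tau}\Gamma_t\ge-6\qquad\text{and}\qquad\max_{0\le t\le\tau}\Gamma_t=(1+o(1))\frac K{d-1}+O(1),$$

*where the $O(1)$ term is bounded by an absolute constant.*

The paper is arranged as follows. Section 2 collects preliminary estimates, and Section 3 studies (1). The central step is in Section 4, where we show that the proportion of bins with load at least $i$ is close to $v_i(\bar X)$, uniformly in $d$ and $\lambda$. In [9] concentration comes from the mixing of the whole process, which is too slow for our purposes when $\lambda$ is large. We use instead the convexity of the drift. Section 5 bounds the number of balls at the highest levels. Section 6 proves Theorems 1.1 and 1.2 and the corollary, and Section 7 proves Theorem 1.4.

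**2. Preliminary results.** We assume that $n$ exceeds a suitable absolute constant. Implied constants are absolute, except in the proof of Corollary 1.3. Let $\ell$ be a parameter with $\ln^2n\le\ell\le n^{1/10}$, and put

$$\Lambda=\lambda+\ell,\qquad T=\ell^3/\Lambda,\qquad\theta_0=(\ell/n)^{1/2},\qquad\delta=\ell^4n^{-1/2}.$$

Call an event *very likely* if it has probability $1-e^{-\Omega(\ell)}$. An intersection of $n^{O(1)}$ such events is very likely.

For a load vector $x$, let $u_i$ be the proportion of bins with load at least $i$, and let $h_i=\sum_{k\ge i}u_k$ for $i\ge1$. Think of each bin as a stack, so that $B_i=nh_i$ counts the balls of height at least $i$. Then $B_i$ increases by 1 at rate $nb_i$ and decreases by 1 at rate $nc_i$, where

$$b_i=\lambda u_{i-1}^d,\qquad c_i=iu_i+h_{i+1}=ih_i-(i-1)h_{i+1}.\tag{2}$$

Note that $b_i\le\lambda$ and $c_i\le h_1=\bar x$, the average load. We write $u_i(t)$, $h_i(t)$ and so on for the values at $X_t$, and put $\mu_t=\bar X_t$.

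LEMMA 2.1. *For any set $S$ of load vectors and any $\tau>0$,*

$$\mathbf{Pr}(X_t\in S\text{ for some }t\in[0,\tau])\le(1+3\Lambda n\tau)\mathbf{Pr}(X\in S)^{1/2}.$$

PROOF. In equilibrium the mean rate of entries to $S$ equals the mean rate of exits. The latter is at most $\mathbf E[(\lambda n+|X|)\mathbf 1_{X\in S}]$. Now apply the Cauchy–Schwarz inequality. □

The next proof uses a product form of the exponential potential of Peres, Talwar and Wieder [11], which was adapted to deletions in [5].

LEMMA 2.2. *Very likely, the largest and smallest loads of $X$ differ by at most $\ell$.*

PROOF. Let $e^\alpha=25/24$. Given $x$, let $\xi$ be the load of a uniformly random bin, and let $\zeta$ be the least of $d$ independent copies of $\xi$. Write $\langle\cdot\rangle$ for expectation over these choices, and put

$$\Psi(x)=\langle e^{\alpha\xi}\rangle\langle e^{-\alpha\xi}\rangle,\qquad P=\frac{\langle e^{\alpha\zeta}\rangle}{\langle e^{\alpha\xi}\rangle}\le1,\qquad Q=\frac{\langle e^{-\alpha\zeta}\rangle}{\langle e^{-\alpha\xi}\rangle}\ge1.$$

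If $U,U'$ are independent copies of a positive variable with median $w$, then $\langle|U-U'|\rangle\ge\langle|U-w|\rangle\ge\langle U\rangle-w$. So if $\langle U\rangle\ge2w$, then $\langle\min(U,U')\rangle\le\frac34\langle U\rangle$ and $\langle\max(U,U')\rangle\ge\frac54\langle U\rangle$. The variables $e^{\alpha\xi}$ and $e^{-\alpha\xi}$ have medians with product 1. Hence, if $\Psi\ge4$, one of them has mean at least twice its median, and so $Q-P\ge1/4$.

At each jump the two factors of $\Psi$ move in opposite directions, so the product of their increments is negative. Thus the generator $G$ satisfies

$$\frac{25\,G\Psi}\Psi\le\lambda(e^\alpha P-Q)+e^\alpha\frac{\langle\xi e^{-\alpha\xi}\rangle}{\langle e^{-\alpha\xi}\rangle}-\frac{\langle\xi e^{\alpha\xi}\rangle}{\langle e^{\alpha\xi}\rangle}\le\frac{\lambda+\bar x}{24}-\frac\lambda4\mathbf 1_{\Psi\ge4}.$$

Here we used the fact that the first ratio is at most $\bar x$ and the second is at least $\bar x$. Considering separately $\bar x\le2\lambda$ and $\bar x>2\lambda$, we find that

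$$25\,G\Psi\le-\lambda\Psi/8+\lambda+\Psi\bar x\,\mathbf 1_{\bar x>2\lambda}/8.$$

Since $\Psi\le e^{\alpha|x|}$ and $N=|X|$ is Poisson with mean $s=\lambda n$, we have $\mathbf E[G\Psi(X)]=0$. Therefore

$$\mathbf E[\Psi(X)]\le8+s^{-1}\mathbf E[Ne^{\alpha N}\mathbf 1_{N>2s}]\le8+\mathbf E[e^{(\alpha+1/2)(N+1)-s}]\le10,$$

because $e^{\alpha+1/2}<2$. If two loads differ by more than $\ell$, then $\Psi\ge n^{-2}e^{\alpha\ell}$. Markov's inequality completes the proof. □

LEMMA 2.3. *Let $0<\theta\le1$, and let $i\ge1$ be determined by $X_0$. Very likely, for all $0\le s\le t\le5T$,*

$$\left|h_i(t)-h_i(s)-\int_s^t(b_i-c_i)\right|\le\frac\ell{n\theta}+\theta\int_s^t(b_i+c_i).\tag{3}$$

PROOF. Fix a sign, and let $Y_t=\pm\theta B_i(t)-n\int_0^t[\pm\theta(b_i-c_i)+\theta^2(b_i+c_i)]$. As $e^z-1\le z+z^2$ for $|z|\le1$, the process $e^{Y_t-Y_0}$ is a supermartingale. So, from any stopping time, $Y$ rises by $\ell-1$ with probability at most $e^{1-\ell}$.

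The process $Y$ is linear between the jumps of $X$, and its own jumps have size at most 1. Thus a rise of more than $\ell$ forces a rise of $\ell-1$ from time 0 or from a jump time. The expected number of jumps in $[0,5T]$ is $10\lambda nT\le10n\ell^3$, and the lemma follows. □

LEMMA 2.4. *Let $\kappa>0$, and let $Z$ be bounded and measurable on an interval starting at $s_0$. Suppose that $Z(t)-Z(s)\le w+\kappa\int_s^t(z-Z)$ whenever $s\le t$. Then*

$$Z(t)\le z+w+(Z(s_0)-z)e^{-\kappa(t-s_0)}.$$

PROOF. We may take $z=s_0=0$. With $Y(t)=Z(t)+\kappa\int_0^tZ$, we have

$$Z(t)-e^{-\kappa t}Z(0)=e^{-\kappa t}(Y(t)-Y(0))+\int_0^t\kappa e^{-\kappa(t-s)}(Y(t)-Y(s))\,ds\le w.\qquad\square$$

By Bernstein's inequality for $|X|$ and Lemmas 2.1 and 2.2, it is very likely that, for all $t\le5T$,

$$\text{all loads lie within $\ell$ of }\mu_t,\qquad|\mu_t-\lambda|\le\theta_0\lambda^{1/2}+\theta_0^2\le\theta_0\Lambda.\tag{4}$$

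In that case $\lambda\le2\mu_t+1$, $\mu_t\le2\Lambda$ and $b_i+c_i\le3\Lambda$. So (3), with $i=1$ and $\theta=\theta_0$, shows that very likely

$$|\mu_t-\mu_0|\le\theta_0(1+4\Lambda t)\le\delta\qquad(t\le5T).\tag{5}$$

We use (4) and (5) freely below.

**3. Balance equations.** This section is deterministic. The case $i=1$ of (1) says that $\sum_{k\ge1}v_k=\mu$. Subtracting consecutive equations gives

$$\mu(v_{i-1}^d-v_i^d)=i(v_i-v_{i+1}).\tag{6}$$

Also, (1) gives $v_i\le\mu v_{i-1}/i$, and so $v_i\le\mu^i/i!$.

LEMMA 3.1. *The sequence $v(\mu)$ exists and is unique. Each $v_i(\mu)$ is nondecreasing in $\mu$, and $|v_i(\mu)-v_i(\mu')|\le|\mu-\mu'|$.*

PROOF. The case $\mu=0$ is trivial, so let $\mu>0$. Take an integer $R>\mu$, put $v_R=s$ and $v_k=0$ for $k>R$, and use (1) to define $v_{R-1},\dots,v_0$ in turn. By continuity we may choose $s>0$ so that $v_0=1$. By (6), the differences $v_{i-1}-v_i$ for $1\le i\le R$ all have the same sign. They are positive, since $\sum_{k\ge1}v_k=\mu<R$. As $v_i\le\mu^i/i!$, a subsequential limit as $R\to\infty$ solves (1).

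Now let $v,v'$ be solutions for $\mu\le\mu'$, and put $e_i=v_i-v_i'$ and $f_i=v_i^d-(v'_i)^d$. By (6), $\mu(f_{i-1}-f_i)\ge i(e_i-e_{i+1})$. Considering the sign of $e_i$, we deduce that

$$\mu(f_{i-1}^+-f_i^+)\ge i(e_i^+-e_{i+1}^+).$$

Summing over $i\ge1$ gives $0\ge\sum_ie_i^+$. This proves uniqueness and monotonicity. The last claim follows since $\sum_{i\ge1}(v_i'-v_i)=\mu'-\mu$. □

LEMMA 3.2. *Let $v=v(\mu)$, and let $a$ be the largest index with $v_a\ge1/e$.*

(a) *For $i\ge1$ we have $v_i\le v_{i-1}^d$. Hence $1-v_{a-j}\le d^{-j}$ for $0\le j\le a$, and $v_{a+1+j}\le\exp(-d^j)$ for $j\ge0$.*

(b) *We have $a-2<\mu<a+1$.*

(c) *If $i>a$, then $\sum_{k>i}v_k\le2v_i^2$, and so $iv_i\le\mu v_{i-1}^d\le iv_i+2v_i^2$.*

(d) *If $\mu\ge1/2$ and $n^{-1}\le y\le n^{-2/5}$, then $-5<m_y(\mu)-\mu-\ln\ln n/\ln d<4$.*

PROOF. We may assume that $\mu>0$. The right side of (1) equals $\sum_{k\ge1}\min(v_k,v_i)$, which is at least $\mu v_i$. So $z_i=\ln(1/v_i)$ satisfies $z_i\ge dz_{i-1}$. Since $z_a\le1<z_{a+1}$, part (a) follows. It gives $\sum_{k\le a}(1-v_k)<2$ and $\sum_{k>a}v_k<1$, and hence (b). It also gives $v_{i+j}\le v_i^{2^j}$, and hence (c).

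The upper bound in (d) follows from (a) and (b). For the lower bound, (b) and (c) give, for $j\ge1$,

$$z_{a+j}\le dz_{a+j-1}+\ln\frac{a+j+1}\mu\le dz_{a+j-1}+\ln(2j+7).$$

Thus $z_{a+j}\le d^j(1+\sum_{r\ge1}2^{-r}\ln(2r+7))\le4d^j$. So $m=m_y(\mu)$ satisfies $4d^{m-a}\ge\frac25\ln n$, and the bound follows from (b). □

**4. Concentration.** The following lemma places no restriction on $d\ge2$ or on $\lambda$.

LEMMA 4.1. *Very likely, $\sup_i|u_i(X)-v_i(\bar X)|\le\ell^3n^{-1/2}$.*

The drift $b_i-c_i$ is a convex function of $(h_{i-1},h_i,h_{i+1})$, and it is strongly negative on a suitable linear sequence $p$. Moving the fixed point towards $p$, or away from it, therefore gives an upper and a lower barrier, and we let these close in. This use of a convex combination is borrowed from comparison proofs for Hamilton–Jacobi equations [8]. Crossings against a drift are used in a similar way in [9, Section 7].

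PROOF OF LEMMA 4.1. Put $\mu=\mu_0$, $v=v(\mu)$ and $g_i=\sum_{k\ge i}v_k$. Let

$$I=\{i\ge2:|i-\mu|\le2\ell\},\qquad J=\{i\ge1:|i-\mu|\le2\ell+1\}.$$

Assume (4) and (5), and assume (3) with $\theta=\theta_0$ for every $i\in I$. All this is very likely, and the rest of the argument is deterministic.

Let $\varepsilon_0=\ell\theta_0$, $\kappa=\Lambda/(200\ell)$ and $\varepsilon(t)=e^{-\kappa t}$. Define $t_1$ by $\varepsilon(t_1)=\varepsilon_0$, so that $t_1\le100\ell\ln n/\Lambda\le T$. We consider only times $t\le t_1$.

If $i=1$ or $i<\mu-2\ell$, then $h_i(t)=\mu_t-i+1$ and $g_i=\mu-i+1+\sum_{k<i}(1-v_k)$. If $i>\mu+2\ell$, then $h_i(t)=0$. So by Lemma 3.2 and (5),

$$|h_i(t)-g_i|\le|\mu_t-\mu|+2^{1-2\ell}<5\ell\varepsilon_0\qquad(i\ge1,\ i\notin I).\tag{7}$$

For $i\in J$, let $p_i=(\mu+20\ell+1-i)/2$ and $\phi_i=p_i-g_i$. Both $h_i(t)$ and $g_i$ lie in $[0,4\ell]$, and so $5\ell\le\phi_i\le12\ell$. We claim that

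$$|h_i(t)-g_i|<\varepsilon(t)\phi_i\qquad(i\in J,\ t\le t_1).\tag{8}$$

Suppose not, and let $t$ be the first time at which (8) fails. By (7), it fails at some $i\in I$. Choose the sign so that

$$Z(r)=\pm(h_i(r)-g_i)-\varepsilon(r)\phi_i$$

satisfies $Z(t)\ge0$. Note that $Z(0)\le-\ell$. Let $s$ be the supremum of the times $r\le t$ with $Z(r)<-\varepsilon_0/20$. Then $Z(s)\le-\varepsilon_0/20+1/n$. On $(s,t)$ we have $Z\ge-\varepsilon/20$, and (8) holds at $i-1$ and $i+1$. We show that, on this interval,

$$\pm(b_i-c_i)\le-\varepsilon\Lambda/8.\tag{9}$$

We shall use the relations

$$p_{i-1}-p_i=\tfrac12,\qquad ip_i-(i-1)p_{i+1}=\tfrac12(\mu+20\ell),\qquad ig_i-(i-1)g_{i+1}=\mu v_{i-1}^d,$$

together with $i\le\mu+20\ell$.

Suppose that the sign is $+$. Then $h_{i\pm1}\le(1-\varepsilon)g_{i\pm1}+\varepsilon p_{i\pm1}$ and $h_i\ge(1-\varepsilon)g_i+\varepsilon p_i-\varepsilon/20$. Hence $u_{i-1}\le(1-\varepsilon)v_{i-1}+0.55\varepsilon$. By convexity, the bound $0.55^d<0.31$, and (2),

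$$u_{i-1}^d\le(1-\varepsilon)v_{i-1}^d+0.31\varepsilon,\qquad c_i\ge(1-\varepsilon)\mu v_{i-1}^d+0.45\varepsilon(\mu+20\ell).$$

Suppose that the sign is $-$. Then $h_{i\pm1}\ge(1+\varepsilon)g_{i\pm1}-\varepsilon p_{i\pm1}$ and $h_i\le(1+\varepsilon)g_i-\varepsilon p_i+\varepsilon/20$. Hence $v_{i-1}\le(u_{i-1}+0.55\varepsilon)/(1+\varepsilon)$, and in the same way

$$u_{i-1}^d\ge(1+\varepsilon)v_{i-1}^d-0.31\varepsilon,\qquad c_i\le(1+\varepsilon)\mu v_{i-1}^d-0.45\varepsilon(\mu+20\ell).$$

In both cases

$$\pm(b_i-c_i)\le2|\lambda-\mu|+0.31\varepsilon\lambda-0.45\varepsilon(\mu+20\ell).$$

Since $|\lambda-\mu|\le\theta_0\Lambda\le\varepsilon\Lambda/\ell$, this proves (9).

Now $\kappa\phi_i\le0.06\Lambda$, so (3) and (9) give

$$Z(t)-Z(s)\le\theta_0+\int_s^t\Big(-\frac18+0.06+\frac3\ell\Big)\varepsilon\Lambda\le\theta_0.$$

But $Z(t)-Z(s)\ge\varepsilon_0/20-1/n>\theta_0$. This contradiction proves (8).

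By (7) and (8), $|u_i(t_1)-v_i(\mu_0)|\le24\ell\varepsilon_0$ for all $i$. By Lemma 3.1, replacing $\mu_0$ by $\mu_{t_1}$ adds at most $5\ell\varepsilon_0$. Finally $29\ell\varepsilon_0\le\ell^3n^{-1/2}$, and $X_{t_1}$ has the equilibrium distribution. □

Call $\mu\ge0$ *admissible* if $|\mu-\mu_0|\le\delta$. By Lemmas 2.1, 3.1 and 4.1 and (5), it is very likely that

$$|u_i(t)-v_i(\mu)|\le3\delta\qquad\text{for all $i$, all $t\le5T$ and all admissible }\mu.\tag{10}$$

**5. The highest levels.** Let $A_i(s,t)$ be the number of balls that arrive during $(s,t]$ at height at least $i$. Such balls arrive at rate $nb_i$, and $\lambda T\le\ell^3$. So, if $i$ and $y$ are determined by $X_0$,

$$\text{the arrivals counted by $A_{i+1}(0,5T)$ that occur while $u_i\le y$ are stochastically at most }\mathrm{Po}(5\ell^3ny^d).\tag{11}$$

LEMMA 5.1. *Very likely, the following holds for each $i$ with $\max(1,\mu_0-\ell)\le i\le\mu_0+2\ell$. We have $iT\ge\ell^2/6$, and*

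$$B_{i+1}(t)\le A_{i+1}(s,t)\qquad\text{for }s\in\{0,T,2T,3T\}\text{ and }s+T\le t\le5T.$$

PROOF. By (4), $\Lambda\le2\mu_0+1+\ell\le6\ell i$, so $iT\ge\ell^2/6$. Call $(\text{load}-i)^+$ the *excess* of a bin. Then $B_{i+1}$ is the sum of the excesses, and each excess is at most $3\ell$ at time $s$.

A bin with positive excess loses balls at rate at least $i$. So the probability that its excess stays positive throughout $[s,s+T]$ while it loses fewer than $3\ell$ balls is at most $\mathbf{Pr}(\mathrm{Po}(\ell^2/6)<3\ell)=e^{-\Omega(\ell)}$. Very likely this happens for no bin, no $i$ and no $s$. Then the excess of each bin at time $t$ is at most the number of balls that it received above height $i$ during $(s,t]$. □

LEMMA 5.2. *For $0<y<1$, we have $\mathbf{Pr}(M>m_y(\bar X))\le5\ell^3n(y+4\delta)^d+e^{-\Omega(\ell)}$.*

PROOF. We may assume that $y+4\delta<1$. Let $i=m_{y+\delta}(\mu_0)$. By Lemma 3.2(a) and (b), $i$ is in the range of Lemma 5.1. Very likely $i\le m_y(\mu_T)$, by Lemma 3.1, and $u_i\le y+4\delta$ throughout $[0,T]$, by (10). Now apply Lemma 5.1 and (11) to bound $\mathbf{Pr}(B_{i+1}(T)>0)$. □

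**6. The distribution: proofs of Theorems 1.1 and 1.2.** In this section $\ell=\ln^2n$, and $\tilde O(\cdot)$ hides an absolute power of $\ln n$. Let $\rho=n^{-1/8}+dn^{-1/2}$.

6.1. *Proof of Theorem 1.2(a).* Suppose first that $\lambda\le n^{-3/8}$. In equilibrium $\mathbf E[c_2]=\mathbf E[b_2]$, so

$$\mathbf{Pr}(M\ge2)\le n\mathbf E[u_2]\le n\lambda\mathbf E[\bar X^2]=O(n^{-1/8}).$$

Also $n\mathbf E[v_2(\bar X)]\le n\mathbf E[\bar X^3]=O(n^{-1/8})$ by (1). The result follows in this case.

So assume that $\lambda\ge n^{-3/8}$. We may also assume that $\rho$ is smaller than any required fixed power of $1/\ln n$, by taking $C$ large. By (4), every admissible $\mu$ satisfies $\lambda/\mu=1+\tilde O(n^{-1/8})$.

Call $i$ *high* for $\mu$ if $v_i(\mu)\le n^{-3/8}$. If $\mu$ is admissible and $i$ is high, then $i\ge1$ and $i>\mu-1$. So, by Lemma 3.2(c),

$$\lambda/i=O(1),\qquad\lambda v_{i-1}^d/i=(1+\tilde O(n^{-1/8}))v_i.\tag{12}$$

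Let $\beta_k(t)=nb_k(t)/k$.

LEMMA 6.1. *Very likely, for all admissible $\mu$, all $k$ that are high for $\mu$, and all $t\in[2T,5T]$,*

$$|\beta_k(t)-nv_k(\mu)|=\tilde O(\rho)(1+nv_k(\mu)).$$

PROOF. Write $v=v(\mu)$. It is enough to show that, for all $i$ and all $t\in[2T,5T]$,

$$|u_i(t)-v_i|=\tilde O(\rho/d)\max(v_i,n^{-1/d}).\tag{13}$$

Indeed, this gives $|u_{k-1}^d-v_{k-1}^d|=\tilde O(\rho)\max(v_{k-1}^d,1/n)$, and we may then apply (12).

If $d\ge3$, then $dn^{1/d-1/2}=\tilde O(\rho)$, and (13) follows from (10). It also follows from (10) if $d=2$ and $i$ is not high. It is clear if $i>\mu_0+2\ell$, since then $u_i=0$ and $v_i\le1/n$.

It remains to consider $d=2$ and high $i\le\mu_0+2\ell$. Assume that, for every level $j\ge1$ within $2\ell$ of $\mu_0$, inequality (3) holds with $\theta=n^{-1/4}$, and only $\tilde O(n^{1/4})$ balls arrive above height $j$ while $u_j\le2n^{-3/8}$. This is very likely, by (11), and it does not refer to $\mu$.

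By (10), $u_i\le2n^{-3/8}$ on $[0,5T]$. So Lemma 5.1 gives $h_{i+1}=\tilde O(n^{-3/4})$ on $[T,5T]$. By (12), $\lambda v_{i-1}/i=O(n^{-3/16})$. Hence, on $[T,5T]$, by (2), (10) and (12),

$$b_i/i=v_i+\tilde O(n^{-1/8}v_i+n^{-11/16}),\qquad c_i/i=h_i+\tilde O(n^{-3/4}),$$

and both quantities are $O(n^{-3/8})$. Thus, for $T\le s\le t\le5T$, (3) gives

$$\left|h_i(t)-h_i(s)-i\int_s^t(v_i-h_i)\right|\le\ell n^{-3/4}+i(t-s)\,\tilde O(n^{-1/8}v_i+n^{-5/8}).$$

Apply Lemma 2.4 to $h_i$ and $-h_i$, with $\kappa=i$, and recall that $iT\ge\ell^2/6$. We obtain $|h_i(t)-v_i|=\tilde O(n^{-1/8}v_i+n^{-5/8})$ for $t\ge2T$. Since $u_i=h_i-h_{i+1}$, this proves (13). □

It follows that, very likely,

$$|e^{-nv_k(\mu)}-e^{-nv_k(\mu_0)}|=\tilde O(\rho)\qquad\text{for all $k$ and all admissible }\mu.\tag{14}$$

If $k$ is high for both $\mu$ and $\mu_0$, this comes from comparing both exponents with $\beta_k(2T)$. Otherwise both exponentials are at most $\exp(-n^{1/2})$, by Lemma 3.1.

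The next proof compares the top level with an immigration–death process, in the manner of the generator approach to Poisson approximation [3].

LEMMA 6.2. *Let the integer $k\ge2$ and the function $\psi:\mathbb Z^+\to[-1,1]$ be determined by $X_0$, with $|k-\mu_0|\le2\ell$. Let $\nu=nv_k(\mu_0)$. Then*

$$\mathbf E\big[\psi(|X_{5T}|)(\mathbf 1_{M_{5T}<k}-e^{-\nu})\big]=\tilde O(\rho).$$

PROOF. We condition on $X_0$, which we may assume satisfies (4). The conditional probabilities of the exceptional events below are averaged over $X_0$ at the end.

If $k$ is not high for $\mu_0$, then $e^{-\nu}$ is negligible and very likely $M_{5T}\ge k$, by (10). So let $k$ be high. Then $\ell^2/6\le kT\le4\ell^3$.

Suppose that $\nu\ge\ell^2$. Very likely $\beta_k\ge\nu/2$ on $[2T,5T]$. On this interval, (3) with $\theta=1/2$ gives

$$B_k(t)-B_k(s)\ge-2\ell+\tfrac32k\int_s^t(\nu/6-B_k).$$

By Lemma 2.4, $B_k(5T)\ge\nu/7-2\ell>0$. Again $M_{5T}\ge k$ and $e^{-\nu}$ is negligible.

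Now suppose that $\nu<\ell^2$. Very likely $\beta_k\le2\ell^2$ on $[2T,5T]$, and so very likely $A_k(2T,5T)\le\ell^6$. Then $B_k\le\ell^6$ on $[3T,5T]$, by Lemma 5.1. By (11), $A_{k+1}(3T,5T)=0$ with probability $1-\tilde O(1/n)$. Using Lemmas 5.1 and 6.1 again, we see that with probability $1-\tilde O(1/n)$, throughout $[4T,5T]$,

$$B_{k+1}=0,\qquad B_k\le\ell^6,\qquad|\beta_k-\nu|=\tilde O(\rho).\tag{15}$$

While (15) holds, $B_k$ increases at rate $k\beta_k$ and decreases at rate $kB_k$.

For $4T\le t\le5T$, let $r=5T-t$ and $q=e^{-kr}$, and define

$$f_t(z)=(1-q)^ze^{-\nu(1-q)},\qquad\psi_t(N)=\mathbf E\big[\psi(|X_{5T}|)\,\big|\,|X_t|=N\big],$$

with $\psi$ regarded as fixed. Then $0\le f_t\le1$, $f_{5T}(z)=\mathbf 1_{z=0}$, and

$$\partial_tf_t(z)+k\nu(f_t(z+1)-f_t(z))+kz(f_t(z-1)-f_t(z))=0.$$

Since $|X_t|$ is itself Markov, $\psi_t(|X_t|)$ is a martingale. The balls that arrive after time $t$ and survive to $5T$ form an independent Poisson variable with mean $\lambda n(1-e^{-r})\ge\lambda nr/(1+T)$. The total variation distance between $\mathrm{Po}(s)$ and $1+\mathrm{Po}(s)$ is at most $s^{-1/2}$. Hence

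$$|\psi_t(N+1)-\psi_t(N)|\le2\big((1+T)/(\lambda nr)\big)^{1/2}.$$

So, while (15) holds, the drift of $\psi_t(|X_t|)f_t(B_k(t))$ has absolute value at most

$$k|\beta_k-\nu|+2k(\beta_k+B_k)\big((1+T)/(\lambda nr)\big)^{1/2}.$$

The second term accounts for the jumps that change both factors. The integral of this bound over $0\le r\le T$ is $\tilde O(\rho)+\tilde O((\Lambda/(\lambda n))^{1/2})=\tilde O(\rho)$.

Apply Dynkin's formula from time $4T$, stopping when (15) first fails. Under (15), $f_{4T}(B_k(4T))=e^{-\nu}+O(1/n)$, because $e^{-kT}\le e^{-\ell^2/6}$. We obtain

$$\mathbf E[\psi(|X_{5T}|)\mathbf 1_{B_k(5T)=0}\mid X_0]=e^{-\nu}\mathbf E[\psi(|X_{5T}|)\mid X_0]+\tilde O(\rho)+O(\mathbf{Pr}((15)\text{ fails}\mid X_0)).$$

Averaging over $X_0$ proves the lemma. □

For each value $N$ of $|X|$, let $k(N)$ attain the supremum in the definition of $\Delta$, and let $\sigma(N)$ be the sign of the corresponding difference. With $N=|X_{5T}|$,

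$$\mathbf E[\Delta]=\mathbf E\big[\sigma(N)\big(\mathbf 1_{M_{5T}<k(N)}-e^{-nv_{k(N)}(\mu_{5T})}\big)\big].$$

By (14), we may replace $\mu_{5T}$ by $\mu_0$ at a cost of $\tilde O(\rho)$. The event $|k(N)-\mu_0|>2\ell$ contributes $O(1/n)$, by (4), (5) and Lemma 3.2. Split the remaining event according to the $O(\ell)$ possible values $j$ of $k(N)-\lfloor\mu_0\rfloor$. For each $j$, apply Lemma 6.2 with $k=\lfloor\mu_0\rfloor+j$ and $\psi(N)=\sigma(N)\mathbf 1_{k(N)=k}$. This gives $\mathbf E[\Delta]=\tilde O(\rho)$, and proves part (a). □

6.2. *Proof of Theorem 1.2(b) and (c).* For (b), we may assume that $\eta\le1$. Let $\mu>0$ be at distance at least $\eta$ from every positive integer, and let $k=\lceil\mu\rceil$. If $v_k\ge1/e$, then Lemma 3.2(a) gives

$$\eta\le k-\mu\le\sum_{i\le k}(1-v_i)\le1-v_k+2/d.$$

So in every case $v_k\le1-\eta/2$. Always $M\ge\lceil\bar X\rceil$, and Lemma 5.2 with $y=1-\eta/2$ now proves the first claim.

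Further, $nv_{k+1}\le n(1-\eta/2)^d\le1/n$. If $k\ge2$, then $\sum_{i\ge k}v_i\ge\mu-k+1\ge\eta$, and so $v_k\ge\eta/2$ by Lemma 3.2(c). The second claim follows. The case $\mu=0$ is trivial.

For (c), write $|X_0|=N_0+N_1$ and $|X_1|=N_0+N_2$, where $N_0$ counts the balls present at both times. The $N_j$ are independent Poisson variables with means of order $n$. By the central limit theorem, with probability bounded away from 0,

$$|X_0|\ge n+n^{1/2}\qquad\text{and}\qquad|X_1|\le n-n^{1/2}.$$

The first inequality implies that at time 0 there are at least $n^{1/2}/2$ disjoint pairs of balls sharing a bin. Each pair survives to time 1 independently with probability $e^{-2}$, and so $M_1\ge2$ except with probability $o(1)$. But the second inequality implies that $nv_2(\mu_1)\le n(1-n^{-1/2})^d\le1/n$. Hence $\mathbf E[\Delta]$ is bounded away from 0. □

6.3. *Proof of Theorem 1.1.* Let $d\ge3$. Since $v_{m-1}(\bar X)>n^{-2/5}$, Lemma 4.1 shows that very likely $M\ge m-1$. By Lemma 5.2, $\mathbf{Pr}(M>m)=\tilde O(n^{-1/5})$.

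Let $d=2$. Then $nv_{m-1}>n^{1/3}$ and $nv_{m+1}\le nv_m^2\le n^{-1/3}$. By Theorem 1.2(a), $M\in\{m-1,m\}$ with probability $1-\tilde O(n^{-1/8})$. (If $m\le2$, then $M\ge m-1$ holds trivially.)

If $\lambda\ge1$, then very likely $\bar X\ge1/2$, and Lemma 3.2(d) completes the proof. □

6.4. *Proof of Corollary 1.3.* For fixed $\lambda$, it is very likely that $\lambda$ is admissible. So Theorem 1.2(a) and (14) give

$$\sup_{k\ge2}\big|\mathbf{Pr}(M<k)-e^{-nv_k(\lambda)}\big|=o(1).\tag{16}$$

Let $v=v(\lambda)$, $z_k=\ln(1/v_k)$ and $r_k=z_k-dz_{k-1}\ge0$. By Lemma 3.2(c), $r_k=\ln(k/\lambda)+o(1)$ as $k\to\infty$. So $d^{-k}z_k$ increases to a finite limit $\gamma>0$, and

$$\gamma d^k-z_k=\sum_{j\ge1}d^{-j}r_{k+j}=\frac{\ln(k/\lambda)}{d-1}+o(1).\tag{17}$$

Thus $v_k\sim(k/\lambda)^{1/(d-1)}e^{-\gamma d^k}$. Since $\gamma d^{m-1}\le\ln n<\gamma d^m$, we have $nv_{m-1}\to\infty$ and $nv_{m+1}\to0$. The assertions about $M$ now follow from (16).

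The monotonicity of $\gamma$ follows from Lemma 3.1. Finally, by (1),

$$\lambda(e^{r_i}-1)=\sum_{k\le i}(1-v_k)+\frac{1-v_i}{v_i}\sum_{k>i}v_k.$$

So by Lemma 3.2, $\lambda r_{a-j}=O((j+1)2^{-j})$ and $\lambda r_{a+j}=O(j+1)$ for $j\ge0$, with absolute constants. By the first equality in (17),

$$0\le\lambda-\sum_{k\ge1}e^{-\gamma d^k}\le\sum_{k\ge1}v_k(\gamma d^k-z_k)\le\sum_ir_i\sum_{k<i}2^{k-i}v_k.$$

The inner sum is at most 1 for $i\le a$, and is $O(2^{a-i})$ for $i>a$. So the total is $O(1/\lambda)$. □

**7. Long intervals: proof of Theorem 1.4.** Let $\ell=(K+1)\ln^2n$, and define $\omega=o(1)$ by $n^\omega=\ell^{28}$. Since $\Lambda n\tau=e^{o(\ell)}$, Lemma 2.1 shows that very likely (4) and the conclusion of Lemma 4.1 hold throughout $[0,\tau]$. Then $M_t\ge m_y(\mu_t)-1$ for $y=n^{-2/5}$. So $\Gamma_t\ge-6$ throughout, by Lemma 3.2(d).

*Upper bound on the maximum.* Let $i=m_y(\mu_0)$, where now $y=n^{-1/2}$. Very likely $u_i\le4\delta$ on $[0,5T]$. So by (11) and Lemma 5.1, very likely $B_{i+1}\le\ell^{12}$ on $[T,5T]$. Apart from these exceptional events, $A_{i+2}(T,5T)$ is dominated by a Poisson variable with mean

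$$5\ell^3n(\ell^{12}/n)^d\le n^{-(1-\omega)(d-1)}.$$

Let $r=\lceil(K+1)/((1-\omega)(d-1))\rceil$. This Poisson variable is at least $r$ with probability at most $n^{-K-1}$.

By Lemma 5.1, $M_t\le i+1+A_{i+2}(T,5T)$ on $[2T,5T]$. So, by Lemma 3.2(d) and (5), $\Gamma_t\le r+5$ on that interval, except with probability $n^{-K-1}+e^{-\Omega(\ell)}$. As $3T\ge1/\lambda$, at most $n^K+1$ intervals of length $3T$ cover $[0,\tau]$. The upper bound follows by stationarity.

*Lower bound on the maximum.* Let $r=\lfloor(K-1)/((1+\omega)(d-1))\rfloor$. We may assume that $r\ge1$, since otherwise the bound $\Gamma_t\ge-6$ suffices. Take $\lfloor n^K\rfloor$ consecutive slots of length $1/\Lambda$ in $[0,\tau]$.

Suppose that (4) holds at the start $s$ of a slot, so that $M_s+r\le3\Lambda$. Choose a fullest bin. The balls that sample this bin $d$ times arrive at rate $\lambda n^{1-d}$. Until its load reaches $M_s+r$, its deaths may be drawn from an independent Poisson process of rate $3\Lambda$. So, given the past, its load reaches $M_s+r$ during the slot with probability at least

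$$e^{-3}\,\mathbf{Pr}\big(\mathrm{Po}(\lambda n^{1-d}/\Lambda)=r\big)\ge e^{-4}\Big(\frac{n^{1-d}}{2\ell^2}\Big)^r\ge e^{-4}n^{1-K}.$$

Hence a.a.s. this happens in some slot. By (5) and stationarity, very likely $\mu_t$ changes by at most 1 within each slot. So a.a.s. $\Gamma_t\ge r-7$ for some $t\le\tau$. □

**8. Concluding remarks.** We have located the maximum load for every arrival rate and every $d\ge2$, and found its distribution outside one narrow range. We add two remarks.

(a) Two values are needed in Theorem 1.1, even for fixed $d$ and $\lambda$. By (16), along the sequence $n=\lfloor1/v_k(\lambda)\rfloor$ we have $\mathbf{Pr}(M=k-1)\to1/e$ and $\mathbf{Pr}(M=k)\to1-1/e$.

(b) We have not found the probabilities of the two values when, up to logarithmic factors, $d$ is at least $n^{1/2}$ and $\bar X$ is within $n^{-1/2}$ of a positive integer. Theorem 1.2(c) shows that a different formula is required there, and its proof suggests that the recent history of $|X_t|$ will enter.
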